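# A determinantal ballot theorem for lattice paths under shifting boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irving and Rattan counted plane lattice paths under all cyclic shifts of a boundary, for endpoints satisfying a certain hypothesis. We extend their theorem to any number of paths, in any dimension, coupled through an arbitrary monotone periodic boundary. Their linear factor becomes a determinant. We prove a lower bound for every endpoint and show that, under natural nondegeneracy conditions, the hypothesis for equality is also necessary. The main tool is a ballot theorem for monotone random fields with stationary increments. In the original planar setting we give an exact identity for all endpoints, and we show that the Irving–Rattan sum comes from the trace of a matrix whose whole similarity class is independent of the boundary.

## 1. Known results

Let $\mathbf a=(a_0,\dots,a_{m-1})$ be a weak composition of $n\ge1$. Define $A:\mathbb Z\to\mathbb Z$ by $A(0)=0$ and $A(y+1)-A(y)=a_{y\bmod m}$. A path with unit right and up steps is *dominated* by $\mathbf a$ if its lattice points lie in
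$$\Omega=\{(x,y):x\ge A(y)\}.$$
Let $G_{\mathbf a}(k,l)$ be the number of dominated paths from $(0,0)$ to $(k,l)$, summed over the $m$ cyclic shifts of $\mathbf a$.

**Theorem (Irving–Rattan [IR, Theorem 1]).** *Let $0\le k\le n$ and $0\le l\le m$. If*
$$A(y+l)-A(y)\le k+1\quad\text{for all }y, \tag{1}$$
*then $G_{\mathbf a}(k,l)=m\binom{k+l}{l}-n\binom{k+l}{l-1}$.*

Condition (1) says that $(k+1,l)$ is weakly right of every shift of the boundary. This is the form of the hypothesis used in their proof [IR, Lemma 5].

The strongest related results I know are the following.

* **Nonlinear boundaries in the plane.** Nakamigawa and Tokushige [NT] generalized the theorem using a new cycle lemma, and also treated real slopes and peaks. Guo and Wang [GW] proved a Chung–Feller refinement for the endpoint $(n,m)$. Chapman et al. [C+] and Aval et al. [ADDL] counted paths under periodic staircases.
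* **Several coupled paths.** In different coordinates, these are the increasing multidimensional $U$-parking functions [KLY, ASY]. Lorentz, Tringali and Yan [LTY] and Adeniran, Snider and Yan [ASY] gave closed formulas for *linear* boundaries. Linear boundaries with one up step per path give the $G$-parking functions of [PS].
* **Ballot theorems.** Kallenberg [K] proved the one-dimensional ballot theorem for stationary sequences. Chaumont and Liu [CL] proved a determinantal one for *additive* fields $\sum_i\Phi^{(i)}(u_i)$ with cyclically exchangeable increments. Bond and Levine [BL] counted the recurrent states of a finite abelian network by a determinant.

Theorem 1 below contains both the Irving–Rattan formula and the formula for linear coupled boundaries. To my knowledge, it is new for general nonlinear boundaries as soon as there are several paths or the dimension exceeds two. So are its converse part (c), Theorem 2 in the stated generality, and Theorems 3 and 4. I have not compared the full text of [NT], so for a single plane path I claim no novelty for Theorem 1(b) or its refinements.

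## 2. Results

Vectors are ordered coordinatewise, and *monotone* means order preserving. We write $\mathbb N=\{0,1,\dots\}$, $\mathbf 1=(1,\dots,1)$, and $|\cdot|$ for the maximum norm. The *shift* of a map $F$ by $s$ is
$$F^s(y)=F(s+y)-F(s).$$
For a nonnegative square matrix $M$ with spectral radius $\rho(M)$, put
$$\Delta(M)=\begin{cases}\det(I-M)&\text{if }\rho(M)<1,\\0&\text{otherwise.}\end{cases}$$
By the Perron–Frobenius theorem, $\Delta(M)=\det(I-M)$ also when $\rho(M)=1$.

### The main theorem

A *periodic boundary* is a monotone map $F:\mathbb Z^p\to\mathbb Z^d$ with $F(0)=0$ and
$$F(y+\lambda)=F(y)+R\lambda\qquad(y\in\mathbb Z^p,\ \lambda\in\Lambda). \tag{2}$$
Here $\Lambda\subseteq\mathbb Z^p$ is a subgroup of finite index $m$, and $R$ is a $d\times p$ matrix, necessarily nonnegative. The shifts $F^s$ are indexed by $s\in\mathbb Z^p/\Lambda$.

Fix endpoints $(k_i,\ell_i)\in\mathbb N\times\mathbb N^p$ for $1\le i\le d$. Let $\mathcal P$ be the set of tuples $P=(P_1,\dots,P_d)$ in which $P_i$ is a path in $\mathbb Z\times\mathbb Z^p$ from the origin to $(k_i,\ell_i)$ with positive unit steps. Thus $|\mathcal P|$ is a product of multinomial coefficients. Steps in the $\mathbb Z^p$ directions are called *vertical*. The *column* of a vertical step is the value of the first coordinate along it.

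**Definition.** A tuple $P$ is *dominated* by $F$ if its vertical steps can be interleaved, keeping the order within each path, so that the following holds. If a step belongs to $P_i$ and lies in column $x$, and $y$ is the sum of that step and all earlier ones, then $x\ge F_i(y)$.

For $d=1$ this just says that the path stays in the region $x\ge F(y)$.

A path $P_i$ is determined by the $k_i+1$ possibly empty words of vertical steps in its columns. To *rotate* $P_i$ is to permute these words cyclically. A set $\mathcal C\subseteq\mathcal P$ is *rotation closed* if it is preserved by rotating any one path. Put
$$G(\mathcal C)=\#\{(s,P)\in(\mathbb Z^p/\Lambda)\times\mathcal C:\ P\text{ is dominated by }F^s\}.$$
Let $L$ be the matrix with columns $\ell_1,\dots,\ell_d$, and set
$$\ell=\sum_i\ell_i,\qquad K=(k_i+1)_{i=1}^d,\qquad D=\operatorname{diag}(K),\qquad M=RLD^{-1}.$$
For $h\ne j$, draw an arc $h\to j$ if $F_j(y+\ell_h)>F_j(y)$ for all $y$. Call the system *strongly coupled* if this digraph is strongly connected. For $d=1$ this always holds.

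**Theorem 1.** *Let $F$ be a periodic boundary and let $\mathcal C$ be rotation closed.*

**(a)** *For all endpoints, $G(\mathcal C)\ge m\,\Delta(M)\,|\mathcal C|$.*

**(b)** *If*
$$F(y+\ell)-F(y)\le K\quad\text{for all }y, \tag{H}$$
*then*
$$G(\mathcal C)=m\,\det(I-M)\,|\mathcal C|.$$

**(c)** *Suppose that $\rho(M)<1$ and the system is strongly coupled. If (H) fails, then $G(\mathcal P)>m\det(I-M)|\mathcal P|$.*

The Irving–Rattan theorem is part (b) with $d=p=1$, $F=A$ and $\mathcal C=\mathcal P$. There $M=nl/(m(k+1))$.

Some coupling assumption is needed in (c). For $F(y)=(ry_2,0)$ and $\ell_i=e_i$, every tuple is dominated and $\det(I-M)=1$, however large $r$ is.

**Example.** Let
$$F(y)=\bigl(\lfloor (y_1+3y_2)/2\rfloor,\ \lceil(3y_1+y_2)/2\rceil\bigr),$$
so $m=2$. Take $(k_1,\ell_1)=(2,2e_1)$ and $(k_2,\ell_2)=(3,e_2)$. The two shifts dominate $7$ and $3$ of the $24$ tuples, and indeed
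$$2\cdot\det\begin{pmatrix}2/3&-3/8\\-1&7/8\end{pmatrix}\cdot24=10.$$

### A ballot theorem for monotone fields

Call a map $\Phi:\mathbb Z^d\to\mathbb Z^d$ with $\Phi(0)=0$ *persistent* if no nonzero $u\in\mathbb N^d$ satisfies $\Phi(u)\ge u$.

**Theorem 2.** *Let $\Phi:\mathbb Z^d\to\mathbb Z^d$ be a random monotone map with $\Phi(0)=0$. Suppose that every shift $\Phi^v$ has the law of $\Phi$ and that each $\Phi(e_j)$ is integrable. Let $\mathcal I$ be the $\sigma$-field of events invariant under all shifts, and let $M$ have columns $\mathbb E[\Phi(e_j)\mid\mathcal I]$. Then, almost surely, $\Phi(u)=Mu+o(|u|)$ and*
$$\mathbb P(\Phi\text{ is persistent}\mid\mathcal I)=\Delta(M).$$

For $d=1$ this is the stationary ballot theorem for integer increments. No additivity, independence or periodicity is assumed.

### All endpoints in the plane

Define the *conjugate* $\mathbf a^*$ of $\mathbf a$ by
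$$a^*_j=\#\{y\in\mathbb Z:A(y)=-j\}\qquad(0\le j<n).$$
It is a weak $n$-part composition of $m$.

**Theorem 3.** *Let $k\ge0$ and $l\ge1$, and put $X=m\binom{k+l}{l}-n\binom{k+l}{l-1}$.*

**(a)** *With no hypothesis on the endpoint,*
$$G_{\mathbf a}(k,l)-G_{\mathbf a^*}(l-1,k+1)=X.$$

**(b)** *$G_{\mathbf a}(k,l)=X$ if and only if (1) holds.*

**(c)** *If $k<n$ and $l\le m$, then over all weak $m$-part compositions of $n$,*
$$\min_{\mathbf a}G_{\mathbf a}(k,l)=\max(X,0),\qquad \max_{\mathbf a}G_{\mathbf a}(k,l)=(m-l)\binom{k+l}{l}.$$

### From the sum to a similarity class

Let $o_j=(A(j)-1,j)$, the point just outside $\Omega$ in row $j$. For $0\le i,j<m$ and $g\in\mathbb Z$, let $N_{ij}(g)$ count the paths from $o_{i-gm}$ to $o_j+(k+1,l)$ all of whose points after the first lie in $\Omega$. Paths of length zero are allowed. Define the $m\times m$ matrix
$$W_{\mathbf a}(q)=\Bigl(\sum_gN_{ij}(g)\,q^g\Bigr)_{i,j}.$$
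A path can enter $\Omega$ only by a right step from some $o_j$. Hence $G_{\mathbf a}(k,l)$ is the constant term of $\operatorname{tr}W_{\mathbf a}(q)$.

**Theorem 4.** *Fix $m,n,k,l$. The matrices $W_{\mathbf a}(q)$, for all $\mathbf a$ satisfying (1), are similar over $\mathbb C((q))$. In particular, they have the same characteristic polynomial.*

We deduce this from a periodic version of Lagrange–Good inversion (Proposition 9).

## 3. Proof of Theorem 2

Let $\Phi:\mathbb Z^d\to\mathbb Z^d$ be monotone and put $T(u)=u-\Phi(u)$. Call $u$ a *ladder point* if $\Phi^u$ is persistent. Equivalently, no $v\ge u$ other than $u$ has $T(v)\le T(u)$. Let $Q_N=\{u\in\mathbb Z^d:|u|\le N\}$.

**Lemma 5.** *If $\Phi$ is monotone and $\Phi(u)=Mu+o(|u|)$, then its set $\mathcal L$ of ladder points satisfies $|\mathcal L\cap Q_N|/|Q_N|\to\Delta(M)$.*

The fixed-point step below is Tarski's argument [T]. Similar least action arguments appear in [BL, CL].

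*Proof.* Monotonicity gives $M\ge0$. For $c\in\mathbb Z^d$ let
$$E_c=\{u:T(u)\le c\}=\{u:u\le c+\Phi(u)\}.$$
By monotonicity, $E_c$ is closed under the coordinatewise maximum $\vee$. If $u,u'\in\mathcal L$ and $T(u)=T(u')=c$, then $u\vee u'\in E_c$, which forces $u=u\vee u'=u'$. So $T$ is injective on $\mathcal L$.

*Case $\rho(M)>1$.* Approximate a nonnegative Perron eigenvector by a rational vector with the same support, and scale it. This gives a nonzero $v\in\mathbb N^d$ with $(Mv)_i>v_i$ whenever $v_i>0$. For any $u$ and all large $t$ we then have $\Phi^u(tv)\ge tv$. On the support of $v$ this follows from the asymptotics, and off it from monotonicity. So $\mathcal L$ is empty.

*Case $\rho(M)=1$.* The matrix $I-M$ is singular. Hence $T(Q_N)$ has diameter $O(N)$ and lies within distance $o(N)$ of a hyperplane. It therefore has $o(N^d)$ points, and by injectivity so does $\mathcal L\cap Q_N$.

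*Case $\rho(M)<1$.* Now $B=(I-M)^{-1}=\sum_jM^j$ is nonnegative, and $\det(I-M)>0$. We show that $T(\mathcal L)=\mathbb Z^d$. Fix $c\in\mathbb Z^d$.

Approximating $B\mathbf 1$ and scaling gives an integer vector $v$ such that all entries of $(I-M)v$ are positive. So $u_0=-tv$ lies in $E_c$ for some large $t$.

The set $\{u\in E_c:u\ge u_0\}$ is finite. Otherwise the vectors $u/|u|$, along a sequence tending to infinity, would have a limit $w\ge0$ with $|w|=1$ and $(I-M)w\le0$. Multiplying by $B$ would give $w\le0$, a contradiction.

The join $g$ of this finite set is the greatest element of $E_c$, because every $u\in E_c$ satisfies $u\le u\vee u_0\le g$. Put $g'=c+\Phi(g)$. Then $g'\ge g$, so $g'\le c+\Phi(g')$. Thus $g'\in E_c$, and so $g'=g$. Therefore $T(g)=c$, and $g$ is a ladder point by maximality.

We have shown that $T:\mathcal L\to\mathbb Z^d$ is a bijection. For each $\varepsilon\in(0,1)$ there is a $C$ with $|BT(u)-u|\le\varepsilon|u|+C$ for all $u$. Consequently
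$$\{c\in\mathbb Z^d:|Bc|\le(1-\varepsilon)N-C\}\subseteq T(\mathcal L\cap Q_N)\subseteq\{c\in\mathbb Z^d:|Bc|\le(1+\varepsilon)N+C\}.$$
The two outer sets have $\det(I-M)\,(2(1\mp\varepsilon)N)^d+O(N^{d-1})$ points. Let $N\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Theorem 2.* We have $\Phi(v+w)=\Phi(v)+\Phi^v(w)$. With stationarity, this shows that each $\Phi(v)$ is integrable and that $\mathbb E[\Phi(v)\mid\mathcal I]=Mv$.

Fix $v\in\mathbb Z^d$. By Birkhoff's ergodic theorem,
$$\frac{\Phi(tv)}t=\frac1t\sum_{j=0}^{t-1}\Phi^{jv}(v)$$
converges almost surely and in $L^1$ to some $\mu(v)$. For any $w$, the difference
$$\Phi^w(tv)-\Phi(tv)=\Phi^{tv}(w)-\Phi(w)$$
is bounded in $L^1$ as $t\to\infty$. So $\mu(v)$ is almost surely invariant under every shift. Hence $\mu(v)=\mathbb E[\mu(v)\mid\mathcal I]=Mv$.

Work on the almost sure event that this convergence holds for all $v$. Fix an integer $r\ge1$. For $u\neq0$, put $t=\lceil|u|/r\rceil$ and $v=\lfloor u/t\rfloor\in Q_r$. Then $tv\le u\le t(v+\mathbf 1)$. By monotonicity, both $\Phi(u)$ and $Mu$ lie between $tMv-o(t)$ and $tM(v+\mathbf 1)+o(t)$. The error is uniform because $Q_r$ is finite. Thus
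$$\limsup_{|u|\to\infty}\frac{|\Phi(u)-Mu|}{|u|}\le\frac{|M\mathbf 1|}{r}.$$
Since $r$ is arbitrary, $\Phi(u)=Mu+o(|u|)$.

By stationarity, $\mathbb P(u\in\mathcal L\mid\mathcal I)$ does not depend on $u$. Hence
$$\mathbb P(0\in\mathcal L\mid\mathcal I)=\mathbb E\bigl[\,|\mathcal L\cap Q_N|/|Q_N|\ \big|\ \mathcal I\,\bigr].$$
The right side tends to $\Delta(M)$ by Lemma 5 and bounded convergence. ∎

## 4. Proof of Theorem 1

We continue each path periodically and compare it with a boundary of a different period. In the plane this device is used in [ADDL].

Extend the sequence of column words of $P_i$ to all of $\mathbb Z$ with period $K_i$. Define $Y_i:\mathbb Z\to\mathbb Z^p$ by letting $Y_i(0)=0$ and letting $Y_i(x+1)-Y_i(x)$ be the sum of the steps in column $x$. Put
$$Y_P(u)=\sum_iY_i(u_i),\qquad \Phi_{s,P}=F^s\circ Y_P.$$
The map $\Phi_{s,P}$ is monotone and vanishes at $0$. Since $Y_i(x+K_i)=Y_i(x)+\ell_i$ and $F(y)-Ry$ is bounded,
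$$\Phi_{s,P}(u)=Mu+O(1). \tag{3}$$

**Lemma 6.** *$P$ is dominated by $F^s$ if and only if no nonzero $u$ with $0\le u\le K$ satisfies $\Phi_{s,P}(u)\ge u$.*

*Proof.* Write $\Phi=\Phi_{s,P}$. Suppose that $P$ is dominated and such a $u$ exists. Consider, for all $i$ together, the vertical steps of $P_i$ in columns less than $u_i$. Their sum is $Y_P(u)$. There is at least one such step, since otherwise $\Phi(u)=0$.

Take the last of them in the interleaving. Say it belongs to $P_i$ and lies in column $x<u_i$. The sum $y$ of the steps up to and including it satisfies $y\ge Y_P(u)$. So $F^s_i(y)\ge\Phi_i(u)\ge u_i>x$, a contradiction.

Conversely, suppose no such $u$ exists. Start at $u=K$. While $u\ne0$, choose $i$ with $\Phi_i(u)<u_i$. Since $\Phi(u)\ge0$, we have $u_i\ge1$. Remove column $u_i-1$ of $P_i$ and replace $u$ by $u-e_i$.

Now interleave the columns in the reverse order of their removal. A step in the column removed at stage $u$ has cumulative sum $y\le Y_P(u)$. So $F_i^s(y)\le\Phi_i(u)\le u_i-1$, as required. ∎

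**Lemma 7.** *For all endpoints, exactly $m\Delta(M)|\mathcal C|$ pairs $(s,P)$ with $P\in\mathcal C$ have $\Phi_{s,P}$ persistent.*

*Proof.* We may assume $\mathcal C\neq\varnothing$. For $v\in\mathbb Z^d$, let $P^v$ be obtained by rotating each $P_i$ so that column $v_i$ becomes column $0$. Then $Y_{P^v}(u)=Y_P(v+u)-Y_P(v)$, and therefore
$$(\Phi_{s,P})^v=\Phi_{s+Y_P(v),\,P^v}.$$
The map $(s,P)\mapsto(s+Y_P(v),P^v)$ permutes $(\mathbb Z^p/\Lambda)\times\mathcal C$. So for a uniformly random pair, $\Phi_{s,P}$ satisfies the hypotheses of Theorem 2. By (3), the matrix in that theorem is $M$. ∎

**Proof of (a).** By Lemma 6, persistence of $\Phi_{s,P}$ implies domination. Apply Lemma 7. ∎

Part (b) needs the following analogue of the burning test for sandpiles (see [BL]).

**Lemma 8.** *Let $\Phi$ be monotone, with $\Phi(0)=0$ and $\Phi(u+K)\le\Phi(u)+K$ for all $u$. If $\Phi$ is not persistent, then $\Phi(u)\ge u$ for some nonzero $u$ with $0\le u\le K$.*

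*Proof.* Among the nonzero $u\ge0$ with $\Phi(u)\ge u$, take one with least coordinate sum. Put $u'=(u-K)\vee0$. Then $\Phi(u')\ge0$ and
$$\Phi(u')\ge\Phi(u-K)\ge\Phi(u)-K\ge u-K.$$
So $\Phi(u')\ge u'$. Since $u'$ has smaller sum than $u$, it must be $0$. Hence $u\le K$. ∎

**Proof of (b).** Since $Y_P(u+K)=Y_P(u)+\ell$, condition (H) gives $\Phi_{s,P}(u+K)\le\Phi_{s,P}(u)+K$. By Lemmas 6 and 8, domination is equivalent to persistence. So $G(\mathcal C)=m\Delta(M)|\mathcal C|$ by Lemma 7.

Averaging (H) over $y\in\mathbb Z^p/\Lambda$ gives $MK=R\ell\le K$. Since $K$ has positive entries, $\rho(M)\le1$. Thus $\Delta(M)=\det(I-M)$. ∎

**Proof of (c).** By Lemmas 6 and 7, it suffices to construct one pair that is dominated but not persistent. Choose $s$ and $i$ with $F_i(s+\ell)-F_i(s)>K_i$. For $z\in\mathbb Z^d$ put
$$S(z)=Dz-F(s+Lz),\qquad c=S(\mathbf 1),\qquad E=\{z:S(z)\le c\}.$$
Then $S_i(0)>c_i$. Monotonicity and the definition of the arcs give:

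$(*)$ If $z\le w$ and $z_j=w_j$, then $S_j(z)\ge S_j(w)$. The inequality is strict if $z_h<w_h$ for some arc $h\to j$.

*Step 1: if $z\in E$ and $z\le\mathbf 1-e_i$, then $z\le-e_i$.*

The set $\{j:z_j<1\}$ contains $i$. By $(*)$ with $w=\mathbf 1$, it is closed under following arcs. By strong connectivity, $z\le0$. If $z_i=0$, then $(*)$ with $w=0$ gives $S_i(z)\ge S_i(0)>c_i$, which is impossible.

*Step 2: a local maximum of $E$.*

We have $S(z)=(I-M)Dz+O(1)$. Approximating $D^{-1}(I-M)^{-1}\mathbf 1$ and scaling gives a positive integer vector $v$ with $(I-M)Dv$ positive. So $\{z\in E:z\le\mathbf 1-e_i\}$ contains $-tv$ for large $t$. Let $\hat z$ be a maximal element of this set. By Step 1, $\hat z+\mathbf 1\le\mathbf 1-e_i$. Hence
$$\hat z+z\notin E\quad\text{for every nonzero }z\in\{0,1\}^d. \tag{4}$$

Put $r=c-S(\hat z)\ge0$. For $h\ne j$ we have $S_h(\hat z+e_j)\le S_h(\hat z)\le c_h$. So (4) forces
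$$c_j<S_j(\hat z+e_j)\le S_j(\hat z)+K_j.$$
Thus $0\le r_j\le k_j$ for all $j$.

*Step 3: the pair.*

Let $P_j$ take all its vertical steps in column $k_j-r_j$, and let $\Phi=\Phi_{s+L\hat z,\,P}$. Define $z(u)$ by $z(u)_j=\lfloor(u_j+r_j)/K_j\rfloor$. Then $Y_P(u)=Lz(u)$, so
$$\Phi(u)=\bigl(Dz(u)-r\bigr)+\bigl(c-S(\hat z+z(u))\bigr). \tag{5}$$

Suppose $0\le u\le K$ and $\Phi(u)\ge u$. Since $u\ge Dz(u)-r$, equation (5) gives $\hat z+z(u)\in E$. But $z(u)\in\{0,1\}^d$, so $z(u)=0$ by (4). Then $\Phi(u)=0$, and so $u=0$. By Lemma 6, the pair is dominated.

Finally, take $u=D(\mathbf 1-\hat z)-r$. Its entries are positive because $\hat z\le0$. We have $z(u)=\mathbf 1-\hat z$, so (5) gives $\Phi(u)=u$. The pair is not persistent. ∎

## 5. Proof of Theorem 3

**(a)** Put $N=k+l+1$. Consider the bi-infinite paths $(p_t)_{t\in\mathbb Z}$ with right and up steps that satisfy $p_{t+N}=p_t+(k+1,l)$. Identify two of them if they differ by translation by a multiple of $(n,m)$. Define two sets of such paths:

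* $\mathcal S$ consists of those with $p_0\notin\Omega$ and $p_1,\dots,p_N\in\Omega$.
* $\mathcal E$ consists of those with $p_0,\dots,p_{N-1}\in\Omega$ and $p_N\notin\Omega$.

Let $\mathcal S^\infty\subseteq\mathcal S$ consist of the paths with $p_t\in\Omega$ for all $t>0$. Let $\mathcal E^\infty\subseteq\mathcal E$ consist of those with $p_t\in\Omega$ for all $t<N$.

A path in $\mathcal S$ enters $\Omega$ by a right step at some $p_1=(A(y),y)$, with $y$ determined modulo $m$. It is then determined by the dominated path $p_1,\dots,p_N$, which has displacement $(k,l)$. Thus $|\mathcal S|=G_{\mathbf a}(k,l)$. The paths in $\mathcal S^\infty$ correspond to the persistent pairs, so Lemma 7 gives $|\mathcal S^\infty|=\max(X,0)$.

Let $h(x)=\max\{y:A(y)\le x\}$. The reflection $(x,y)\mapsto(-y,-x)$ sends $\Omega$ to $\{x\ge-h(-y)\}$. The increments of this new boundary are $h(-j)-h(-j-1)=a^*_j$.

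Combine the reflection with the time reversal $t\mapsto N-t$. This carries $\mathcal E$ and $\mathcal E^\infty$ to the sets $\mathcal S$ and $\mathcal S^\infty$ for $\mathbf a^*$ and the endpoint $(l-1,k+1)$. For these data, $X$ is replaced by $n\binom{k+l}{k+1}-m\binom{k+l}{k}=-X$. So
$$|\mathcal E|=G_{\mathbf a^*}(l-1,k+1),\qquad|\mathcal E^\infty|=\max(-X,0).$$

Both $\mathcal S\setminus\mathcal S^\infty$ and $\mathcal E\setminus\mathcal E^\infty$ describe a path with a marked finite maximal run of at least $N$ consecutive points in $\Omega$. They differ only in where the time origin is placed, so they have the same size. Therefore
$$|\mathcal S|-|\mathcal E|=\max(X,0)-\max(-X,0)=X.$$

**(b)** We must show that $\mathcal E$ is empty exactly when (1) holds. If (1) holds, then $p_0\in\Omega$ implies $p_N\in\Omega$, so $\mathcal E$ is empty.

Suppose instead that $A(y+l)-A(y)>k+1$. As long as $A(y+l-1)=A(y+l)$, lower $y$ by one. This preserves the inequality, and the process stops because $n\ge1$. Now take $k+1$ right steps followed by $l$ up steps, ending at $(A(y+l)-1,\,y+l)$. This defines an element of $\mathcal E$.

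**(c)** The lower bound follows from (a). It is attained by $A(y)=\lfloor ny/m\rfloor$, for which every $A(y+l)-A(y)$ equals $\lfloor nl/m\rfloor$ or $\lceil nl/m\rceil$. Indeed, if $nl/m\le k+1$, then (1) holds. Otherwise all these differences exceed $k$, and no path is dominated.

For the upper bound, decrease parts of $\mathbf a$ to obtain a composition $\mathbf a'$ of $k+1$. Since $l\le m$, it satisfies (1). Hence
$$G_{\mathbf a}(k,l)\le G_{\mathbf a'}(k,l)=m\binom{k+l}l-(k+1)\binom{k+l}{l-1}=(m-l)\binom{k+l}l.$$
For $\mathbf a=(n,0,\dots,0)$, exactly $m-l$ shifts dominate every path, so the bound is attained. ∎

## 6. Proof of Theorem 4

Let $\mathcal A$ be the ring of formal Laurent series over $\mathbb C$ in $z_1,\dots,z_p$, with exponents bounded below. Let $\phi_1,\dots,\phi_d$ be power series with constant term $1$, and define a matrix $J$ by $J_{ij}=z_j\,\partial\log\phi_i/\partial z_j$.

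In this section $F:\mathbb Z^p\to\mathbb C^d$ is any map satisfying (2). It need not be monotone or integer valued. Put
$$b_y=z^{-y}\prod_i\phi_i^{F_i(y)},\qquad w_j=z_j\prod_i\phi_i^{-R_{ij}}.$$
By triangularity, each element of $\mathcal A$ has a unique expansion $\sum_yc_yb_y$ in which $y$ is bounded above. Write $[b_y]$ for the coefficient $c_y$. Let $\mathcal B\subseteq\mathcal A$ be the ring of Laurent series in $w$ with exponents in $\Lambda$.

We use Jacobi's residue formula (see [G]). It states that if each $w_j/z_j$ is a power series with constant term $1$, then for $\psi\in\mathcal A$,
$$[w^0]\,\psi=[z^0]\ \psi\,\det\bigl(z_h\,\partial\log w_j/\partial z_h\bigr)_{j,h}.$$

**Proposition 9.** *As $s$ runs over coset representatives of $\Lambda$, the $b_s$ form a $\mathcal B$-basis of $\mathcal A$. For $\psi\in\mathcal A$, the similarity class of the matrix of multiplication by $\psi$ in this basis depends on $F$ only through $\Lambda$ and $R$. Moreover,*
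$$\sum_{s\in\mathbb Z^p/\Lambda}[b_s](\psi b_s)=m\,[z^0]\ \psi\,\det(I-R^{\mathsf T}J). \tag{6}$$

*Proof.* By (2), $b_{s-\lambda}=w^\lambda b_s$ for $\lambda\in\Lambda$. Grouping the unique expansion by cosets proves the first claim.

The ring $\mathcal B$ depends on $F$ only through $\Lambda$ and $R$. So changing $F$, with these fixed, only changes the basis in which one $\mathcal B$-linear map is written. This proves the second claim.

The left side of (6) is the coefficient of $w^0$ in the trace of that map. We may therefore compute it with $F(y)=Ry$. Then $b_s=w^{-s}$, and each of the $m$ terms equals $[w^0]\psi$. Jacobi's formula gives (6). ∎

*Proof of Theorem 4.* Take $d=p=1$, $F=A$, $\phi=(1-z)^{-1}$ and $\psi=z^{-l}(1-z)^{-k-1}$. Then $\mathcal B=\mathbb C((q))$ with $q=z^m(1-z)^n$, and $b_{i-gm}=q^gb_i$.

Put $\beta(x,y)=z^{-y}(1-z)^{-x-1}$. Then $\beta(o_j)=b_j$ and $\psi b_j=\beta(o_j+(k+1,l))$. Also
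$$\beta(x,y)=\beta(x-1,y)+\beta(x,y-1).$$
By (1), the point $o_j+(k+1,l)$ lies in $\Omega$ or equals $o_{j+l}$. Starting there, apply the recurrence repeatedly at points of $\Omega$. Each row is exhausted after finitely many applications. Terms in row $y$ have order at least $-y$ in $z$, so the process converges formally.

A backward path can leave $\Omega$ only by arriving at some $o_y$. Hence
$$\psi b_j=\sum_{i=0}^{m-1}\sum_g N_{ij}(g)\,q^g\,b_i.$$
So $W_{\mathbf a}(q)$ is the matrix of multiplication by $\psi$, and Proposition 9 applies. ∎

**Remark.** Take $\psi=z^{-\ell}\prod_i\phi_i^{x_i}$. The expansion of $\psi b_s$ is then the Appell relation of [LTY] for the grid of nodes $\nu\mapsto F^s(\ell-\nu)$. So (6) evaluates the shift average of the multivariate delta Gončarov polynomials on any periodic grid. The closed formulas in [LTY] are for linear grids.

## 7. Consequences

### Coupled plane paths

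Take $p=d$ and $\ell_i=l_ie_i$ with $l_i\ge1$. Then each $P_i$ is an ordinary plane path to $(k_i,l_i)$.

**Corollary 10.** *Assume (H), and put $\kappa=m\det\bigl(\delta_{ij}-R_{ij}\,l_j/(k_j+1)\bigr)$. Summed over all shifts of $F$:*

1. *the number of dominated tuples is $\kappa\prod_i\binom{k_i+l_i}{l_i}$;*
2. *the number in which each $P_i$ has $c_i$ maximal vertical runs is $\kappa\prod_i\binom{k_i+1}{c_i}\binom{l_i-1}{c_i-1}$;*
3. *the number with the up steps of each $P_i$ labelled $1,\dots,l_i$, increasingly within columns, is $\kappa\prod_i(k_i+1)^{l_i}$.*

*Proof.* The number of vertical runs and the number of labellings are invariant under rotation. Apply Theorem 1(b) to each rotation orbit and sum. The three products are the corresponding counts with no boundary. ∎

Reverse the order of the steps and replace each column $x$ of $P_i$ by $k_i-x$. Items 1 and 3 then count the increasing and the ordinary $U$-parking functions with nodes $K-F^s(\ell-\nu)$, summed over $s$.

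### A formula with no averaging

**Corollary 11.** *Let $m,n,\sigma_1,\dots,\sigma_d$ be positive integers, let $\alpha\in\mathbb N^p$, and put $F_i(y)=\sigma_i\lfloor\alpha\cdot y/m\rfloor$. Suppose that $k_i=\sigma_in-1$ for all $i$ and that $\alpha\cdot\ell=mn-1$. Then $F$ itself dominates exactly $|\mathcal C|/n$ members of each rotation closed set $\mathcal C$.*

*Proof.* The subgroup $\Lambda=\{y:m\mid\alpha\cdot y\}$ has index $m$, because $\alpha\cdot\ell\equiv-1\pmod m$. The vector $F^s(\ell)$ equals $(n-1)\sigma$ if $s\in\Lambda$, and equals $n\sigma=K$ otherwise. So (H) holds. By Lemma 6 with $u=K$, shifts by $s\notin\Lambda$ dominate nothing.

The matrix $M$ has rank at most one and trace $(mn-1)/(mn)$. Hence $m\det(I-M)=1/n$, and Theorem 1(b) gives the result. ∎

The case $d=p=\alpha=1$ is the staircase formula of [IR, Theorem 15] and [C+].
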